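\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sym}{\mathrm{Sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{Optimal volume growth in graphs with negative Ollivier curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast balls can grow in a graph whose Ollivier curvature has a negative lower bound. If the degrees are at most $d$ and the curvature is at least $-K/(2d)$, then the exponential growth rate is at most $(K+1)^{K+1}/K^K$, whatever the value of $d$. We construct Cayley graphs showing that the optimal rate is $(e+o(1))K$ as $K\to\infty$. When $K=2b-2$ for an integer $b\geq2$, we find the optimal rate exactly in two classes. It is $b^b/(b-1)^{b-1}$ for bipartite weighted graphs, and it is smaller by exactly one for regular median graphs.

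Benson, Ralli, and Tetali conjectured that the $q$-th power of the $p$-regular tree has the largest spheres among graphs with its degree and curvature. We disprove this for all $p,q\geq 2$. We also show that the conjectured growth rate is correct up to a factor $2e$, and that this factor is best possible. As an application we obtain eigenvalue bounds of Cheng and Alon--Boppana type whose limiting values do not depend on the degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and Motivation}
Bishop's theorem compares the balls of a Riemannian manifold whose Ricci curvature is bounded below with those of a space of constant curvature. When the bound is negative, it gives the best possible exponential rate of volume growth, and hyperbolic space attains that rate. After defining a Ricci curvature $\kappa$ for Markov chains on metric spaces \cite{Oll09}, Ollivier asked for a discrete version of this comparison \cite[Problem L]{Oll10}. Part of the problem is to decide what the model spaces should be.

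For graphs, Paeng \cite{Paeng} gave a volume bound that is effective in positive curvature. Benson, Ralli, and Tetali \cite{BRT} took up the case of a negative lower bound. They showed that in a $d$-regular graph with $\kappa\geq -K/(2d)$, the spheres $S_r$ about any vertex satisfy
\begin{equation}\label{eq:BRT}
|S_{r+1}|\leq \frac{d+1+K}{2}\,|S_r| \qquad (r\geq 1),
\end{equation}
and that the factor can be replaced by $(2d+K)/4$ in a bipartite graph. They also proposed a family of model spaces. Let $T_p^q$ be the Cartesian product of $q$ copies of the $p$-regular tree.

\begin{conjecture}[{\cite[Section 4]{BRT}}]\label{conj}
If $G$ is $pq$-regular and $\kappa\geq (2-p)/(pq)$, then for each $r$, no sphere of radius $r$ in $G$ is larger than a sphere of radius $r$ in $T_p^q$.
\end{conjecture}

For $p=2$ the model is $\Z^q$, so the conjecture predicts polynomial growth in non-negative curvature. That prediction has now been confirmed. Salez \cite{Salez} first ruled out expanders, Zhou \cite{Zhou} proved subexponential growth, and Brena, Hutchcroft, and M\"unch \cite{BHM} proved polynomial growth for transitive graphs. The general case is due to Bai, Cheng, and Hua \cite{BCH} and to Ding, Liu, and Zhou \cite{DLZ}. Both papers also report a proof announced by M\"unch, from joint work with Brena and Hutchcroft.

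These results leave the case $p\geq3$ open, and there, as far as we know, \eqref{eq:BRT} is still the best stated bound. It is far from the conjecture. The hypothesis corresponds to $K=2p-4$, and $T_p^q$ grows at rate $p-1=1+K/2$ for every $q$, while the factor in \eqref{eq:BRT} is about $pq/2$. So the conjecture makes two claims: that the growth rate is bounded in terms of $K$ alone, and that trees give the largest rate. The first has no Riemannian counterpart, since Bishop's rate under $\Ric\geq-K$ in dimension $n$ is $\exp\sqrt{(n-1)K}$. We show that the first claim is true and the second is false, and we find what replaces it.

\subsection{Summary of Results}
We work with weighted graphs, that is, with nearest-neighbor Markov chains whose jump rates are at least $1$ along each edge and sum to at most $d$ at each vertex. The main example is simple random walk on a graph of maximum degree $d$. We write $\Ric=2d\kappa$; precise definitions are in Section \ref{sect:notation}. The growth rate of $G$ is $\gr(G)=\limsup_r|B_r|^{1/r}$, where $B_r$ is the ball of radius $r$ about a fixed vertex. For real $b>1$ put
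\[
\Phi(b)=\frac{b^b}{(b-1)^{b-1}},
\]
so that $b<\Phi(b)<eb$, and $\Phi(b)/b\to e$ as $b\to\infty$.

\begin{theorem}[Bishop inequality]\label{thm:bishop}
Let $G$ be a weighted graph with $\Ric\geq-K$, where $K\in\R$. Every sphere of radius $r\geq1$ satisfies
\[
|S_r|\leq\binom{r+\lfloor 2d+Kr\rfloor}{r},
\qquad\text{and}\qquad
|S_r|\leq\binom{r+\lfloor d+Kr/2\rfloor}{r}\quad\text{if $G$ is bipartite}.
\]
In particular, if $K>0$, then $\gr(G)\leq\Phi(K+1)$, and $\gr(G)\leq\Phi(K/2+1)$ if $G$ is bipartite.
\end{theorem}

A binomial coefficient is read as $0$ when the floor in it is negative. The counting argument behind this theorem is the one used in \cite{BCH,DLZ} for non-negative curvature. Indeed, the one-step inequality of \cite[Proposition 3.3]{BCH} already contains a curvature term. The point here is that keeping this term gives a rate in which the degree does not appear. Our main result is that the rates so obtained are the true ones.

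\begin{theorem}[Optimal growth rates]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] The supremum of $\gr(G)$ over all weighted graphs with $\Ric\geq-K$ is $(e+o(1))K$ as $K\to\infty$. The same is true of the supremum over Cayley graphs with simple random walk.
\item[(b)] For each integer $b\geq2$, the supremum of $\gr(G)$ over bipartite weighted graphs with $\Ric\geq 2-2b$ is exactly $\Phi(b)$.
\item[(c)] For each integer $b\geq2$, the supremum of $\gr(G)$ over regular median graphs with simple random walk and $\Ric\geq2-2b$ is exactly $\Phi(b)-1$. It is approached by Cayley graphs of right-angled Coxeter groups.
\end{enumerate}
\end{theorem}

Median graphs are the $1$-skeleta of CAT(0) cube complexes. They are bipartite, and they include $T_p^q$, for which $b=p-1$. For $p=3$, the conjectured rate is $2$, the optimal rate for regular median graphs is $3$, and the optimal rate for bipartite weighted graphs is $4$.

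The three parts have different extremal examples. In (c), the constant is the reciprocal of Shearer's threshold for the Lov\'asz Local Lemma, less one. In (b), the model is the lattice of finite subtrees of the $b$-ary tree, which is counted by the Fuss--Catalan numbers; we add a non-reversible drift that spreads its curvature evenly. Part (a) requires gaining a factor of two over every bipartite graph. We do this by adding a finite subgroup to a generating set, so that most non-commuting pairs of generators lie on short cycles, while preventing the new relations from lowering the growth rate.

\begin{corollary}\label{cor:conj}
Conjecture \ref{conj} fails for every pair $p,q\geq2$. However, every graph $G$ satisfying its hypothesis with $p\geq 2$ has
$\gr(G)<2e\cdot\gr(T_p^q)$,
and $2e$ cannot be replaced by a smaller constant.
\end{corollary}

Upper bounds on volume are proved in Section \ref{sect:upper}. In Section \ref{sect:spectrum} we apply them to the spectrum; for example, the normalized adjacency operator of an infinite regular graph with $\Ric\geq-K$ has spectral radius at least $(e(K+1))^{-1/2}$, whatever its degree. Section \ref{sect:examples} contains the constructions and completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:conj}.

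\section{Notation}\label{sect:notation}

Except for the auxiliary graphs called $H$ or $H_y$, all graphs are connected and have at least one edge. All graphs are simple and have bounded degree. We write $x\sim y$ for adjacency, $\dist$ for the graph distance, and $N[x]$ for the set consisting of $x$ and its neighbors. The sphere and ball of radius $r$ about a vertex $o$ are $S_r$ and $B_r$. The growth rate $\gr(G)$ does not depend on $o$.

A \emph{weighted graph} is a graph with a number $d$ and rates $w(x,y)$, one for each ordered pair of neighbors, such that
\[
w(x,y)\geq1\qquad\text{and}\qquad \sum_{y\sim x}w(x,y)\leq d .
\]
We do not assume reversibility. Let $\mu_x$ be the probability measure with mass $w(x,y)/(2d)$ at each neighbor $y$ and the remaining mass at $x$. For an edge $xy$, set
\[
\kappa(x,y)=1-W_1(\mu_x,\mu_y),\qquad \Ric(x,y)=2d\,\kappa(x,y),
\]
where $W_1$ is the $L^1$ transport distance. We write $\Ric\geq-K$ when this inequality holds on every edge. By the triangle inequality, a lower bound for $\kappa$ on edges gives the same bound for the curvature of all pairs of vertices \cite{Oll09}.

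If no rates are specified, then $d$ is the maximum degree and $w(x,y)=d/\deg(x)$. In that case $\mu_x$ is one step of the $\frac12$-lazy simple random walk, and $\kappa$ is the curvature used in \cite{BRT}. For a regular graph this means $w\equiv1$. Volume always means the number of vertices.

Let $Lf(x)=\sum_{y\sim x}w(x,y)(f(y)-f(x))$. If $f$ is $1$-Lipschitz, then $|Lf|\leq d$. We need two standard ways of estimating curvature. The first is the easy half of the characterization of M\"unch and Wojciechowski \cite{MW}.

\begin{lemma}\label{lem:lip}
If $x\sim y$ and $f$ is $1$-Lipschitz with $f(y)=f(x)+1$, then $Lf(y)-Lf(x)\leq-\Ric(x,y)$.
\end{lemma}

\begin{proof}
We have $1+\frac{1}{2d}(Lf(y)-Lf(x))=\int f\,d\mu_y-\int f\,d\mu_x\leq W_1(\mu_x,\mu_y)$.
\end{proof}

A \emph{pairing} for the edge $xy$ is a function $\pi\geq0$ on $N[x]\times N[y]$ with
\[
\sum_{y'}\pi(x',y')=w(x,x')\quad\text{for }x'\sim x,\qquad \sum_{x'}\pi(x',y')=w(y,y')\quad\text{for }y'\sim y.
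\]
Its \emph{cost} is $\sum\pi(x',y')(\dist(x',y')-1)$. We think of $\pi(x',y')$ as the rate of a joint move from $(x,y)$ to $(x',y')$. A move in which only one endpoint jumps costs at most $1$ per unit rate. Each of the two moves $(x,x)$ and $(y,y)$ costs $-1$.

\begin{lemma}\label{lem:pair}
If the edge $xy$ has a pairing of cost at most $K$, then $\Ric(x,y)\geq-K$.
\end{lemma}

\begin{proof}
The total mass of $\pi$ away from $(x,y)$ is at most $2d$. Divide this part of $\pi$ by $2d$, and put the remaining probability on $(x,y)$. The result couples $\mu_x$ and $\mu_y$, with expected distance at most $1+K/(2d)$.
\end{proof}

In a Cartesian product of regular graphs, a pairing for an edge of one factor extends at no extra cost: let the two endpoints make identical moves in the other factors.

\section{Volume Growth under a Lower Curvature Bound}\label{sect:upper}

\subsection{Bounds for all graphs}
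We encode a vertex by the number of directions rejected at each step of a greedy geodesic. The code is that of \cite{BCH}, and the use of distance functions to subsets of a sphere follows \cite{DLZ}. An earlier encoding in the same spirit, for local rewriting systems, is due to Sleator, Tarjan, and Thurston \cite{STT}.

\begin{proof}[Proof of Theorem \ref{thm:bishop}]
Fix the center $o$ and a total order on the vertices. The \emph{greedy geodesic} to $z\in S_r$ is the path $o=x_0,\dots,x_r=z$ in which $x_{i+1}$ is the first neighbor of $x_i$ that is closer to $z$. Let $Z_i$ be the set of vertices of $S_r$ whose greedy geodesic begins with $x_0,\dots,x_i$, and let $f_i=\dist(\cdot,Z_i)$. Then $Z_{i+1}\subseteq Z_i$, so $f_{i+1}\geq f_i$. Also $f_i(x_k)=r-k$ for $k\leq i$.

Call a neighbor of $x_i$ \emph{active} if it follows $x_i$ on the greedy geodesic to some vertex of $Z_i$. Let $j_i$ be the number of active neighbors of $x_i$ that precede $x_{i+1}$ in the order. The set of active neighbors depends only on $x_0,\dots,x_i$. Hence the sequence $(j_0,\dots,j_{r-1})$ determines $z$.

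Let $y$ be an active neighbor that precedes $x_{i+1}$. Then $f_i(y)=r-i-1$. The greedy geodesic to each vertex of $Z_{i+1}$ passed over $y$ in favor of $x_{i+1}$, so $f_{i+1}(y)\geq r-i$. Since $f_{i+1}\geq f_i$ with equality at $x_i$, and all rates are at least $1$, it follows that
\[
Lf_{i+1}(x_i)\geq Lf_i(x_i)+j_i .
\]
Next, $f_{i+1}(x_i)=f_{i+1}(x_{i+1})+1$, so Lemma \ref{lem:lip} gives $Lf_{i+1}(x_i)\leq Lf_{i+1}(x_{i+1})+K$. Combining these inequalities and summing over $i$, we find
\begin{equation}\label{eq:budget}
\sum_{i=0}^{r-1}j_i\leq Lf_r(x_r)-Lf_0(x_0)+Kr\leq 2d+Kr .
\end{equation}
If $G$ is bipartite, parity improves $f_{i+1}(y)\geq r-i$ to $f_{i+1}(y)\geq r-i+1$, and so \eqref{eq:budget} holds with its left side doubled. For an integer $M\geq0$, there are $\binom{r+M}{r}$ sequences of $r$ non-negative integers with sum at most $M$. This proves both binomial bounds.

Finally, let $b>1$ and $0\leq M\leq D+(b-1)r$. The inequality $\binom{r+M}{r}s^r(1-s)^M\leq1$ with $s=1/b$ gives
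\[
\binom{r+M}{r}\leq\Bigl(\frac{b}{b-1}\Bigr)^{D}\Phi(b)^r .
\]
For $K>0$, take $(b,D)=(K+1,2d)$ to obtain
\begin{equation}\label{eq:exp}
|S_r|\leq(1+1/K)^{2d}\,\Phi(K+1)^r .
\end{equation}
In the bipartite case, take $(b,D)=(K/2+1,d)$.
\end{proof}

\begin{remark}
The theorem also has content in positive curvature. The $d$-dimensional hypercube has $\Ric=2$, and it gives equality in the bipartite bound at every radius. In any $d$-regular graph, the masses of $\mu_x$ are multiples of $1/(2d)$, so $\Ric$ is an integer. If the curvature is positive, we may therefore take $K=-1$. This gives $|S_r|\leq\binom{2d}{r}$, so the graph has at most $4^d$ vertices. Gamlath, Liu, Lu, and Yuan \cite{GLLY} conjectured a bound of the form $C^d$ for all positively curved graphs of maximum degree $d$. We do not settle the irregular case.
\end{remark}

\subsection{Bounds for median graphs}\label{sect:median}
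For median graphs, a different method gives a smaller rate. We use the following standard facts \cite{BC,Chepoi}.
\begin{itemize}
\item A median graph is bipartite and contains no $K_{2,3}$.
\item A set of edges at a vertex spans a cube, necessarily unique, if and only if every two of them lie on a common $4$-cycle.
\item For any vertices $o$ and $y$, the edges at $y$ that lead closer to $o$ span a cube.
\item Each cube $Q$ has a vertex $g$ with $\dist(o,y)=\dist(o,g)+\dist(g,y)$ for all $y\in Q$.
\item Each finite set of vertices lies in a finite convex subgraph, which is again median.
\end{itemize}

The \emph{conflict graph} $H_y$ at a vertex $y$ has the edges at $y$ as its vertices. Two of them are adjacent when they do not lie on a common $4$-cycle. Thus the cubes containing $y$ correspond to the independent sets of $H_y$. For a finite graph $H$, write
\[
J(H;s)=\sum_{U\text{ independent in }H}(-s)^{|U|}.
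\]

The next lemma identifies the curvature. For right-angled Coxeter groups, compare \cite{CKKLMP}.

\begin{lemma}\label{lem:median}
In a regular median graph, $\Ric(x,y)=2-2c$, where $c$ is the degree of the edge $xy$ in $H_x$.
\end{lemma}

\begin{proof}
There is no $K_{2,3}$, so the $4$-cycles through $xy$ define a matching between the other neighbors of $x$ and the other neighbors of $y$. It leaves $c$ vertices unmatched on each side. Use the moves $(x,x)$ and $(y,y)$, one move for each matched pair, and a move of a single endpoint for each unmatched neighbor. This pairing has cost at most $2c-2$.

For the reverse inequality, let $f(x)=0$. Put $f=-1$ at the $c$ unmatched neighbors of $x$, put $f=1$ at all other neighbors of $x$, including $y$, and put $f=2$ at the neighbors of $y$ other than $x$. By parity, an unmatched neighbor of $x$ is at distance $3$ from every vertex where $f=2$. So $f$ is $1$-Lipschitz, and it extends to a $1$-Lipschitz function on the whole graph. We have $Lf(x)=d-2c$ and $Lf(y)=d-2$. Now apply Lemma \ref{lem:lip}.
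\end{proof}

For right-angled Coxeter groups, the next identity is the classical formula for the growth series \cite[Chapter 17]{Davis}. Identities of this kind for CAT(0) cube complexes appear in \cite{OS}.

\begin{lemma}\label{lem:identity}
Let $G$ be a median graph and let $t>0$ satisfy $\sum_y t^{\dist(o,y)}<\infty$. Then
\[
\sum_y t^{\dist(o,y)}\,J\Bigl(H_y;\frac{t}{1+t}\Bigr)=1 .
\]
\end{lemma}

\begin{proof}
Write $\rho=\dist(o,\cdot)$. Each cube $Q$ has a unique vertex $y_Q$ farthest from $o$, and
\[
t^{\rho(y_Q)}=\Bigl(\frac{t}{1+t}\Bigr)^{\dim Q}\sum_{y\in Q}t^{\rho(y)} .
\]
The cubes with $y_Q=y$ correspond to the subsets of the set of edges at $y$ leading closer to $o$. That set is empty only when $y=o$. Therefore $\sum_Q(-1)^{\dim Q}t^{\rho(y_Q)}=1$. Substitute the displayed formula and exchange the sums, which converge absolutely.
\end{proof}

We also need Shearer's theorem \cite{Shearer}; see \cite{ScottSokal} for a full account. The proof is short, so we include it.

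\begin{lemma}[Shearer]\label{lem:shearer}
Let $b\geq2$ be an integer. Every finite graph $H$ of maximum degree at most $b$ has $J(H;1/\Phi(b))>0$. For every $s>1/\Phi(b)$, some finite tree $H$ of maximum degree at most $b$ has $J(H;s)\leq0$.
\end{lemma}

\begin{proof}
We suppress $s$ and use the recursion $J(H)=J(H-v)-sJ(H-N[v])$.

Let $s=1/\Phi(b)$. We show by induction on the number of vertices that $J(H)>0$, and that $J(H)>(1-1/b)J(H-v)$ whenever $\deg(v)\leq b-1$. Suppose $v$ has $k$ neighbors, and delete them from $H-v$ one at a time. Each has degree at most $b-1$ when it is deleted. Hence
\[
\frac{J(H)}{J(H-v)}\geq1-s\Bigl(\frac{b}{b-1}\Bigr)^k,
\]
with strict inequality if $k\geq1$. The right side is greater than $1-1/b$ for $k=0$, at least $1-1/b$ for $k\leq b-1$, and non-negative for $k=b$. This completes the induction.

Now let $s>0$, and let $H_n$ be the complete rooted $(b-1)$-ary tree of depth $n$. Suppose that $J(H_n)>0$ for all $n$. The ratios $R_n=J(H_n)/J(H_n-\mathrm{root})$ are then positive, with $R_0=1-s$ and $R_{n+1}=1-s/R_n^{b-1}$. They decrease and satisfy $R_n^{b-1}>s$, so they converge to some $R\in(0,1)$. It follows that $s=R^{b-1}(1-R)\leq1/\Phi(b)$.
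\end{proof}

\begin{proposition}\label{prop:median}
If $G$ is a regular median graph with $\Ric\geq2-2b$, where $b\geq2$ is an integer, then $\gr(G)\leq\Phi(b)-1$.
\end{proposition}

\begin{proof}
Let $t=1/(\Phi(b)-1)$, so that $t/(1+t)=1/\Phi(b)$. Let $\eta$ be the least value of $J(H;1/\Phi(b))$ over graphs $H$ with at most $d$ vertices and maximum degree at most $b$. By Lemma \ref{lem:shearer}, $\eta>0$.

Choose a finite convex subgraph $C$ containing $B_r$. By convexity, distances in $C$ agree with those in $G$, and the conflict graphs of $C$ are induced subgraphs of those of $G$. They have maximum degree at most $b$ by Lemma \ref{lem:median}. Applying Lemma \ref{lem:identity} to $C$ gives $\sum_{y\in B_r}t^{\dist(o,y)}\leq1/\eta$. As $t<1$, we conclude that $|B_r|\leq t^{-r}/\eta$ for every $r$.
\end{proof}

\section{Volume Growth and Spectral Estimates}\label{sect:spectrum}

Let $G$ be $d$-regular, let $A$ be its adjacency operator divided by $d$, and let $\Delta=I-A$. If $G$ is finite, the eigenvalues of $\Delta$ are $0=\lambda_1\leq\lambda_2\leq\cdots$. Radial test functions convert volume bounds into eigenvalue bounds in a well-known way \cite{Fujiwara,BRT}. With Theorem \ref{thm:bishop}, they give the following.

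\begin{theorem}\label{thm:spectrum}
Let $G$ be $d$-regular with $\Ric\geq-K$, where $K>0$, and write $\Phi=\Phi(K+1)$.
\begin{enumerate}
\item[(a)] Suppose $G$ is finite, and let $j\geq2$ and $R\geq1$ be integers with $\diam(G)\geq(j-1)(2R+2)$. Then for $0<t<1/\Phi$,
\[
1-\lambda_j\geq\frac{2\sqrt t}{1+t}\Bigl(1-(1+1/K)^{2d}(t\Phi)^R\Bigr).
\]
\item[(b)] If $G$ is infinite, then the spectral radius of $A$ on $\ell^2$ is at least $2\sqrt\Phi/(1+\Phi)>(e(K+1))^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a center $o$, and let $f=t^{\dist(o,\cdot)/2}$ on $B_R$ and $f=0$ elsewhere. On each edge inside $B_R$, the ratio of the values of $f$ lies between $\sqrt t$ and $1/\sqrt t$. So $2f(x)f(y)\geq\frac{2\sqrt t}{1+t}(f(x)^2+f(y)^2)$. All $d$ edges at a vertex of $B_{R-1}$ lie inside $B_R$, and therefore
\[
\langle f,Af\rangle\geq\frac{2\sqrt t}{1+t}\bigl(\|f\|^2-t^R|S_R|\bigr).
\]
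Since $\|f\|\geq1$, the bound \eqref{eq:exp} shows that the Rayleigh quotient of $f$ is at least the right side in (a).

For (a), choose $j$ centers at mutual distance at least $2R+2$. The supports of the corresponding functions are disjoint, and no edge joins two of them, so the minimax principle applies. For (b), let $R\to\infty$ and then $t\to1/\Phi$.
\end{proof}

In particular, along any sequence of finite $d$-regular graphs with $\Ric\geq-K$ and growing order, each fixed $j$ satisfies $\liminf(1-\lambda_j)\geq2\sqrt\Phi/(1+\Phi)$. This is an Alon--Boppana bound in which $\Phi(K+1)$ takes the place of $d-1$. The order $K^{-1/2}$ in (b) cannot be improved, because $T_p^q$ has $K=2p-4$ and spectral radius $2\sqrt{p-1}/p$.

\section{Examples of Extremal Volume Growth}\label{sect:examples}

\subsection{Right-angled Coxeter groups}
For a finite graph $H$, let $W_H$ be the group generated by involutions $s_v$, one for each vertex of $H$, subject to the relations that $s_u$ and $s_v$ commute when $u$ and $v$ are \emph{not} adjacent. We use the same symbol for its Cayley graph. This is the $1$-skeleton of the Davis complex, which is a CAT(0) cube complex \cite[Chapter 12]{Davis}. So $W_H$ is a median graph of degree $|V(H)|$, and each of its conflict graphs is isomorphic to $H$. By Lemma \ref{lem:median}, if $H$ has maximum degree at most $b$, then $W_H$ has $\Ric\geq2-2b$.

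Suppose that $0<s<1$ and $J(H;s)\leq0$. Lemma \ref{lem:identity} shows that $\sum_y t^{\dist(o,y)}$ must diverge for $t=s/(1-s)$. Thus
\begin{equation}\label{eq:racg}
\gr(W_H)\geq\frac1s-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The upper bound is Proposition \ref{prop:median}. For the lower bound, apply \eqref{eq:racg} to the trees from Lemma \ref{lem:shearer}, and let $s$ decrease to $1/\Phi(b)$.
\end{proof}

The next two examples disprove Conjecture \ref{conj}.

\begin{example}[$p\geq3$ and $q\geq2$]\label{ex:p3}
Let $b=p-1$, and let $H$ consist of $K_{b,b}$ together with $pq-2b$ isolated vertices. Then $W_H$ is $pq$-regular with $\Ric\geq4-2p$, which is the same as $\kappa\geq(2-p)/(pq)$. The polynomial
\[
J(H;s)=(1-s)^{pq-2b}\bigl(2(1-s)^b-1\bigr)
\]
vanishes at $s=1-2^{-1/b}$. Since $(1+1/b)^b>2$, inequality \eqref{eq:racg} gives
\[
\gr(W_H)\geq\frac1{2^{1/b}-1}>b=\gr(T_p^q).
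\]
So the conjecture fails by a factor that is exponential in the radius.
\end{example}

\begin{example}[$p=2$ and $q\geq2$]\label{ex:p2}
The Petersen graph $P$ is $3$-regular of diameter $2$. For an edge $xy$, use the moves $(x,x)$ and $(y,y)$, and pair the remaining neighbors arbitrarily. The cost is at most $0$. The edges of $K_2$ and of $\Z$ also have pairings of cost at most $0$. Hence $P\,\square\,K_2\,\square\,\Z^{q-2}$ is $2q$-regular with $\kappa\geq0$. The graphs $P\,\square\,K_2$ and $\Z^2$ both have $|S_1|=4$, but they have $|S_2|=9$ and $|S_2|=8$, respectively. So the product has $|S_2|=2q^2+1$, while $\Z^q$ has $|S_2|=2q^2$.
\end{example}

\subsection{Lattices of subtrees}
The subtrees of the $b$-ary tree grow at rate $\Phi(b)$, but the graph they form has unbounded degree. If we attach a new copy of a finite piece at each subtree of size $n$, the degree stays bounded, but the attaching edges have curvature of order $-n$. The other edges have curvature to spare, and a drift will transfer this surplus to the attaching edges.

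\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The upper bound is in Theorem \ref{thm:bishop}. For the lower bound, fix $n\geq2$. Take the complete rooted $b$-ary tree with $n$ generations, and order its nodes so that parents precede children. Let $\mathcal F$ be the family of sets of nodes that are closed under taking parents, including $\emptyset$. Two members are adjacent when they differ in one node. The number of members of size $n$ is the Fuss--Catalan number
\[
C_n=\frac1{(b-1)n+1}\binom{bn}{n}.
\]
Start with one copy of $\mathcal F$. Join each member of size $n$, by a single \emph{attaching edge}, to the vertex $\emptyset$ of its own new copy of $\mathcal F$. Repeat this in every new copy. The resulting graph $G$ is bipartite and has bounded degree, and
\begin{equation}\label{eq:forestgrowth}
\gr(G)\geq C_n^{1/(n+1)} .
\end{equation}

\medskip
\noindent\textbf{The rates.}
For a non-empty $x$, let $\phi(x)$ be obtained by deleting the last node of $x$, which is a leaf of $x$. For the vertex $\emptyset$ of a copy, let $\phi(\emptyset)$ be the vertex to which it is attached; in the first copy, let $\phi(\emptyset)=\emptyset$. We claim that
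\begin{equation}\label{eq:phi}
x\sim y\quad\Longrightarrow\quad\dist(\phi(x),\phi(y))\leq1 .
\end{equation}
This is clear if one endpoint is the image of the other under $\phi$. Otherwise we may write $y=x\cup\{u\}$ with $u$ not the last node of $y$, and then $\phi(y)=\phi(x)\cup\{u\}$.

Let $\ell(x)$ be the number of leaves of $x$, with $\ell(\emptyset)=1$. Let $\theta(x)$ be $0$, $1$, or $2$ according as $|x|<n$, $|x|=n$, or $|x|>n$. Define
\[
g(x)=(b-1)|x|+\ell(x),\qquad V(x)=V_0-g(x)+\theta(x),
\]
where the constant $V_0$ is large enough that $V\geq0$ on the finite set $\mathcal F$. Give every oriented edge rate $1$, and add $V(x)$ to the rate from $x$ to $\phi(x)$ whenever $\phi(x)\neq x$. The total rates are bounded, so this is a weighted graph. We build pairings separately for the unit rates and for the added rates.

\medskip
\noindent\textbf{Edges within a copy.}
Let $y=x\cup\{u\}$. Put $\ep=1$ if $x=\emptyset$ or the parent of $u$ is a leaf of $x$, and $\ep=0$ otherwise. Put $\delta=1$ if $x$ or $y$ has size $n$, and $\delta=0$ otherwise. Then $\ell(y)-\ell(x)=1-\ep$ and $\theta(y)-\theta(x)=\delta$, so
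\[
V(x)-V(y)=b-\ep-\delta\geq0 .
\]

For the unit rates, use the moves $(x,x)$ and $(y,y)$. Whenever the same node can be added to both $x$ and $y$, or deleted from both, pair these two moves, at cost $0$. The moves left over are:
\begin{itemize}
\item at most $b$ moves from $y$, each adding a child of $u$;
\item at most $\ep$ moves from $x$, deleting the parent of $u$ or returning to the previous copy;
\item $\delta$ moves along an attaching edge to a new copy.
\end{itemize}
Let each of these be made by a single endpoint. The cost so far is at most $b-2+\ep+\delta$.

For the added rates, give rate $V(y)$ to the move $(\phi(x),\phi(y))$, which costs at most $0$ by \eqref{eq:phi}. Give rate $V(x)-V(y)$ to the move $(\phi(x),y)$, which costs at most $b-\ep-\delta$. The total cost is at most $2b-2$.

\medskip
\noindent\textbf{Attaching edges.}
Let $|x|=n$, and let $y$ be the vertex $\emptyset$ of the copy attached to $x$. At most $(b-1)n+1$ nodes can be added to $x$, and $\ell(x)$ nodes can be deleted. So $x$ has at most $g(x)+1$ neighbors other than $y$, while $y$ has one neighbor other than $x$. Use the moves $(x,x)$ and $(y,y)$, and move a single endpoint to each of these other neighbors. The unit rates then cost at most $g(x)$.

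Here $V(y)-V(x)=g(x)-2\geq0$ and $\phi(y)=x$. Give rate $V(x)$ to the move $(\phi(x),x)$, at cost $0$. Give rate $g(x)-2$ to the move $(x,x)$, at cost $2-g(x)$. The total cost is at most $2\leq2b-2$.

\medskip
By Lemma \ref{lem:pair}, $G$ has $\Ric\geq2-2b$. The right side of \eqref{eq:forestgrowth} tends to $\Phi(b)$ as $n\to\infty$, by Stirling's formula.
\end{proof}

\subsection{Cayley graphs}
Let $S$ be a finite symmetric generating set of a group, not containing the identity, and let $|\cdot|$ be the word length. For the edge from $h$ to $ha$, where $a\in S$, the moves $(hg,hag)$ with $g\in S$ form a pairing. Its cost is
\begin{equation}\label{eq:conj}
\sum_{g\in S}\bigl(|g^{-1}ag|-1\bigr).
\end{equation}
This is the quantity underlying the conjugation curvature of \cite{BDK}. Each term is at most $2$, and it vanishes if $g$ commutes with $a$. In $W_H$, each non-commuting generator contributes $2$. If the commutator of $a$ and $g$ is itself a generator, then the contribution is at most $1$.

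Our plan is to replace each generator of $W_H$ by $m$ generators, keeping all their commutators in a finite group whose order does not depend on $m$. For large $m$, that group can be added to the generating set at negligible cost. A finite group can only record words of bounded length, so we will also include generators that move to a fresh copy of it.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The upper bound follows from Theorem \ref{thm:bishop}. For the lower bound, fix an integer $b\geq2$. By \eqref{eq:racg} and Lemma \ref{lem:shearer}, there is a graph $H$ on a vertex set $\{1,\dots,n\}$, of maximum degree at most $b$, with
\[
\gamma:=\gr(W_H)\geq\Phi(b)-2>1 .
\]
Fix $r\geq2$. Sphere sizes in a group are submultiplicative, so $W_H$ has at least $\gamma^r$ elements of length $r$. Choose one reduced word for each of them. Put $M=r^2$, and let $m$ be a positive multiple of $nM$.

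\medskip
\noindent\textbf{Step 1: a finite group that distinguishes many words of length $r$.}
The group $W_H$ is finitely generated and linear, hence residually finite. Choose a finite quotient $Q$ in which the elements of length $r$ remain distinct, and write $\bar s_v$ for the image of $s_v$. Let
\[
N=Q\times\Sym(\{0,1,\dots,M\})^n,\qquad \Gamma=N\times(\Z/2\Z)^m .
\]
The group $N$ does not depend on $m$. It is normal in $\Gamma$, and $\Gamma/N$ is abelian.

Color the indices $1,\dots,m$ with colors $c(i)\in\{1,\dots,M\}$, using each color $m/M$ times. Let $\sigma_{v,c}$ be the transposition $(0\ c)$ in the $v$-th symmetric group, and let $e_1,\dots,e_m$ be the standard basis of $(\Z/2\Z)^m$. Define
\[
g_{v,i}=(\bar s_v,\ \sigma_{v,c(i)},\ e_i)\in\Gamma\qquad(1\leq v\leq n,\ 1\leq i\leq m).
\]
These are distinct involutions outside $N$. If $u\neq v$ are not adjacent in $H$, then $g_{u,i}$ commutes with $g_{v,j}$ for all $i,j$.

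Call a word $g_{v_1,i_1}\cdots g_{v_r,i_r}$ \emph{admissible} if $s_{v_1}\cdots s_{v_r}$ is one of the chosen reduced words and the colors $c(i_1),\dots,c(i_r)$ are distinct. The number of admissible words is at least
\begin{equation}\label{eq:admissible}
\gamma^r\Bigl((M-r)\frac mM\Bigr)^r=\bigl(\gamma(1-1/r)m\bigr)^r .
\end{equation}
They represent distinct elements of $\Gamma$, as we now check. The component in $Q$ determines $v_1,\dots,v_r$. A product $(0\ c_1)\cdots(0\ c_l)$ with distinct $c_1,\dots,c_l$ is a cycle from which the sequence $c_1,\dots,c_l$ can be read. So the components in the symmetric groups determine $c(i_1),\dots,c(i_r)$. The last component determines the set $\{i_1,\dots,i_r\}$, and the colors then put its members in order.

\medskip
\noindent\textbf{Step 2: the Cayley graph.}
Let $\Omega$ be the group of all functions $\Z^n\to\Gamma$, with pointwise multiplication. Define $\hat g_{v,i}\in\Omega$ by
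\[
\hat g_{v,i}(z)=\begin{cases}g_{v,i}&\text{if }z_v=0,\\ 1&\text{otherwise},\end{cases}
\]
and let $X$ be the set of these $nm$ involutions. Let $\hat N$ be the group of functions $\Z^n\to N$ whose value at $z$ depends only on the set $\{v:z_v=0\}$. Its order is $|N|^{2^n}$, which does not depend on $m$. The values of a member of $X$ also depend only on that set. Hence $X$ normalizes $\hat N$, and the commutator of any two members of $X\cup\hat N$ lies in $\hat N$.

Let $F$ be the free group on $m$ letters, divided into $n$ classes of size $m/n$. A letter of class $v$ acts on $\Omega$ by translating functions one step in the $v$-th coordinate of $\Z^n$. In the semidirect product $\Omega\rtimes F$, such a letter commutes with $\hat g_{u,i}$ whenever $u\neq v$. Let $T$ be the set of the $2m$ letters and their inverses, and put
\[
S=X\cup(\hat N\setminus\{1\})\cup T .
\]
Let $G_m$ be the Cayley graph, with respect to $S$, of the subgroup of $\Omega\rtimes F$ that $S$ generates.

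\medskip
\noindent\textbf{Step 3: curvature.}
We bound the sum \eqref{eq:conj} for each type of generator $a$. In every case, the terms with $g\in T$ contribute at most $4m$.
\begin{itemize}
\item Let $a=\hat g_{v,i}$. For $g\in X\cup\hat N$ we have $g^{-1}ag\in a\hat N$, so the term is at most $1$. It vanishes for $g=\hat g_{u,j}$ unless $u=v$ or $u$ is adjacent to $v$. The sum is at most $(b+1)m+|\hat N|+4m$.
\item Let $a\in\hat N\setminus\{1\}$. For $g\in X\cup\hat N$ we have $g^{-1}ag\in\hat N$, so the term vanishes. The sum is at most $4m$.
\item Let $a\in T$. It commutes with all but at most $m$ members of $X$. The sum is at most $2m+2|\hat N|+4m$.
\end{itemize}
By Lemma \ref{lem:pair}, $G_m$ has $\Ric\geq-K_m$, where
\[
K_m=(b+5)m+2|\hat N| .
\]

\medskip
\noindent\textbf{Step 4: growth.}
Consider the products
\[
\hat a_0\,\tau_0\,\hat a_1\,\tau_1\cdots\hat a_{k-1}\,\tau_{k-1}.
\]
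Here each $a_j$ is an admissible word, $\hat a_j$ is the corresponding word in $X$, and $\tau_j$ is a product of $n$ letters of $F$, one from each class in increasing order. These products have length at most $k(r+n)$.

The component of such a product in $F$ determines all the $\tau_j$. Each $\tau_j$ acts as translation by $\mathbf 1=(1,\dots,1)$, so the component in $\Omega$ is the function
\[
z\longmapsto\hat a_0(z)\,\hat a_1(z-\mathbf 1)\cdots\hat a_{k-1}\bigl(z-(k-1)\mathbf 1\bigr).
\]
Now $\hat a_j(0)=a_j$, while $\hat a_j(l\mathbf 1)=1$ for $l\neq0$. So the value of this function at $j\mathbf 1$ is the element $a_j$ of $\Gamma$, which determines the word $a_j$ by Step 1. All the products are therefore distinct. There are $(m/n)^n$ choices for each $\tau_j$, and so \eqref{eq:admissible} gives
\[
\gr(G_m)\geq m\,\bigl(\gamma(1-1/r)\bigr)^{r/(r+n)}\,n^{-n/(r+n)} .
\]

\medskip
\noindent\textbf{Step 5: limits.}
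Let $\Lambda(K)$ be the supremum of the growth rates of Cayley graphs with $\Ric\geq-K$. For large $K$, take the largest multiple $m$ of $nM$ with $K_m\leq K$. Since $|\hat N|$ is fixed, $m/K\to1/(b+5)$. Thus
\[
\liminf_{K\to\infty}\frac{\Lambda(K)}{K}\geq\frac{\bigl(\gamma(1-1/r)\bigr)^{r/(r+n)}\,n^{-n/(r+n)}}{b+5}.
\]
As $r\to\infty$ with $H$ fixed, the right side tends to $\gamma/(b+5)\geq(\Phi(b)-2)/(b+5)$. This in turn tends to $e$ as $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
The counterexamples are Examples \ref{ex:p3} and \ref{ex:p2}. The hypothesis of the conjecture says that $\Ric\geq4-2p$. For $p\geq3$, Theorem \ref{thm:bishop} gives $\gr(G)\leq\Phi(2p-3)<2e(p-1)$, and for $p=2$ it gives $\gr(G)=1$.

By the preceding proof, for large $p$ there are Cayley graphs with growth rate $(2e-o(1))(p-1)$ in which every edge has a pairing of cost at most $2p-4$. Taking the Cartesian product with a hypercube preserves both properties, and a suitable choice of hypercube makes the degree a multiple of $p$.
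\end{proof}

\begin{remark}
Two gaps remain. For regular bipartite graphs with simple random walk and $\Ric\geq2-2b$, Theorem \ref{thm:main} places the optimal rate between $\Phi(b)-1$ and $\Phi(b)$. We do not know where in this interval it lies, since our examples approaching $\Phi(b)$ are not reversible. For general graphs, we have found the optimal rate only asymptotically in $K$.
\end{remark}

\end{document}
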